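\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{\bf A short proof of the second stability theorem\\ for $s$-union families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an $s$-union family, no two members together cover more than $s$ points. Katona found the largest such families on $[n]$, Frankl found the largest ones outside Katona's families, and Li and Wu found the largest ones outside both. We give a short proof of the Li--Wu theorem for all $4\le s\le n-2$, with all cases of equality. By adjoining one point when $s$ is even, we reduce both parities to the Han--Kohayakawa theorem on uniform intersecting families. We prove that theorem as well, by showing that a large intersecting family has a point of high degree. Apart from the basic properties of shifting, we quote only the Kruskal--Katona theorem, with its equality case for complete families, and Katona's intersecting shadow theorem.
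\end{abstract}

\section{Introduction}

Throughout, $[a,b]=\{a,a+1,\ldots,b\}$ and $[n]=[1,n]$. The symbols $\binom{X}{k}$ and $\binom{X}{\le k}$ stand for the families of subsets of $X$ having exactly $k$ and at most $k$ elements. The $i$-th \emph{layer} of $\cF\subseteq 2^{[n]}$ is $\cF_i=\cF\cap\binom{[n]}{i}$. A \emph{copy} of a family is its image under a permutation of the ground set. For a point $x$, put
\[
\cF(x)=\{F\setminus\{x\}:x\in F\in\cF\},\qquad \cF(\bar x)=\{F\in\cF:x\notin F\}.
\]
Applying these operations twice defines $\cF(xy)$, $\cF(x\bar y)$, $\cF(\bar xy)$ and $\cF(\bar x\bar y)$. The \emph{degree} of $x$ is $|\cF(x)|$.

\subsection{Uniform intersecting families}

A family is \emph{$t$-intersecting} if any two of its members share at least $t$ points, and \emph{intersecting} if this holds with $t=1$. Let $k\ge3$ and $n>2k$. Erd\H{o}s, Ko and Rado \cite{EKR} showed that an intersecting subfamily of $\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ members. Hilton and Milner \cite{HM} found the maximum when every point is avoided by some member. The next step is to require that every point be avoided by two members. It involves the number
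\begin{align}
h(n,k)&=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}-\binom{n-k-2}{k-2}+2\notag\\
&=\sum_{i=2}^{k}\binom{n-i}{k-2}+\binom{n-k-2}{k-3}+2\label{eq:h}
\end{align}
and two constructions. Fix a point $x$, the \emph{centre}. In $[n]\setminus\{x\}$, take $k$-sets $D_1,D_2$ with $|D_1\cap D_2|=k-1$ and an $i$-set $E$, and let
\begin{align*}
\cJ_2(n,k)&=\{D_1,D_2\}\cup\{A\in\tbinom{[n]}{k}:x\in A,\ A\text{ meets both }D_1\text{ and }D_2\},\\
\cG_i(n,k)&=\{A\in\tbinom{[n]}{k}:E\subseteq A\}\cup\{A\in\tbinom{[n]}{k}:x\in A,\ A\cap E\ne\emptyset\}.
\end{align*}
Thus $\cG_2(n,k)$ consists of the $k$-sets having at least two points in a fixed triple. Counting gives $|\cJ_2(n,k)|=h(n,k)$ and
\[
h(n,3)=2n-2,\qquad |\cG_2(n,4)|=|\cG_3(n,4)|=h(n,4)=\tbinom{n-2}{2}+2\tbinom{n-3}{2}.
\]
Han and Kohayakawa \cite{HK} proved that the maximum at this step is $h(n,k)$, once subfamilies of $\cG_2(n,3)$ are set aside, and described the extremal families. For $k\ge4$ the bound already appears in \cite{HM}. Other proofs are due to Kupavskii \cite{Kup} for $k\ge5$ and to Wu, Li, Feng, Liu and Yu \cite{WLFLY} for all $k\ge3$.

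\subsection{Non-uniform families with bounded unions}

A family $\cF\subseteq2^{[n]}$ is \emph{$s$-union} if $|F\cup F'|\le s$ for all $F,F'\in\cF$, that is, if the complements of its members form an $(n-s)$-intersecting family. Let $2\le s\le n-2$. Katona \cite{Kat64} proved that the largest $s$-union families are the copies of $\cK(n,s)$, where
\[
\cK(n,2d)=\tbinom{[n]}{\le d},\qquad
\cK(n,2d+1)=\tbinom{[n]}{\le d}\cup\{F\in\tbinom{[n]}{d+1}:1\in F\}.
\]
Frankl \cite{Fra17} determined the maximum size among the families lying in no such copy. With $D=[2,d+2]$, it is attained by
\begin{align*}
\cH(n,2d)&=\tbinom{[n]}{\le d-1}\cup\{D\}\cup\{F\in\tbinom{[n]}{d}:F\cap D\ne\emptyset\},\\
\cH(n,2d+1)&=\tbinom{[n]}{\le d}\cup\{D\}\cup\{F\in\tbinom{[n]}{d+1}:1\in F,\ F\cap D\ne\emptyset\}.
\end{align*}
It is also attained by $\cT(n,5)=\binom{[n]}{\le2}\cup\cG_2(n,3)$ and, as observed in \cite{LW}, by
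\[
\cH^*(n,4)=\tbinom{[n]}{\le1}\cup\{F\in\tbinom{[n]}{2}:F\cap[2]\ne\emptyset\}\cup\{F\in\tbinom{[n]}{3}:[2]\subseteq F\}.
\]

Li and Wu \cite{LW} excluded these families too. With $D_1=[d+1]$ and $D_2=[d]\cup\{d+2\}$, their extremal families are
\begin{align*}
\cW(n,2d)&=\tbinom{[n]}{\le d-1}\cup\{D_1,D_2\}\cup\{F\in\tbinom{[n]}{d}:F\text{ meets both }D_1\text{ and }D_2\},\\
\cW(n,2d+1)&=\tbinom{[n]}{\le d}\cup\cJ_2(n,d+1),\\
\cW^*(n,6)&=\tbinom{[n]}{\le2}\cup\{F\in\tbinom{[n]}{3}:F\cap[3]\ne\emptyset\}\cup\{F\in\tbinom{[n]}{4}:[3]\subseteq F\},\\
\cW^{**}(n,6)&=\tbinom{[n]}{\le2}\cup\{F\in\tbinom{[n]}{3}:F\cap[2]\ne\emptyset\}\cup\{F\in\tbinom{[n]}{4}:[2]\subseteq F\},\\
\cW^*(n,7)&=\tbinom{[n]}{\le3}\cup\cG_2(n,4),\qquad \cW^{**}(n,7)=\tbinom{[n]}{\le3}\cup\cG_3(n,4).
\end{align*}
Our purpose is to give a simpler proof of their result.

\begin{theorem}[Li--Wu \cite{LW}]\label{thm:main}
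Let $4\le s\le n-2$ and let $\cF\subseteq2^{[n]}$ be $s$-union. Suppose that $\cF$ lies in no copy of $\cK(n,s)$ or $\cH(n,s)$, in no copy of $\cH^*(n,4)$ if $s=4$, and in no copy of $\cT(n,5)$ if $s=5$.\\
{\rm(1)} If $s=2d$, then
\[
|\cF|\le\sum_{i=0}^{d}\binom ni-\binom{n-d-1}{d}-\binom{n-d-2}{d-1}+2.
\]
{\rm(2)} If $s=2d+1$, then
\[
|\cF|\le\sum_{i=0}^{d}\binom ni+\binom{n-1}{d}-\binom{n-d-2}{d}-\binom{n-d-3}{d-1}+2.
\]
Equality holds exactly for the copies of $\cW(n,s)$ and, when $s\in\{6,7\}$, of $\cW^*(n,s)$ and $\cW^{**}(n,s)$.
\end{theorem}

The proof in \cite{LW} uses different methods for the two parities. For odd $s$ it quotes the Hilton--Milner and Han--Kohayakawa theorems. For even $s$ it proves, by a double induction, an inequality for two cross-intersecting families of which one is $2$-intersecting, and then follows each extremal pair back through the shifts. This part also uses the exact Erd\H{o}s--Ko--Rado theorem \cite{Wil} and an inequality of Frankl and Tokushige \cite{FT}. Wu, Feng and Li \cite{WFL} extended both the inequality and the stability result. Their inequality is proved by an induction resting on a theorem of Frankl \cite{Fra16}, and the extremal pairs are again followed back through the shifts.

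Our proof rests on two observations. First, the even case needs no inequality of its own. Adding a new point to every $d$-set merges the two middle layers into one intersecting family, and if $\cF$ is closed under taking subsets, the new point has maximum degree. Second, one point of high degree determines the structure of a large intersecting family, and it is easy to see that such a point exists before a shift if one exists after it. So the only information we carry back through the shifts is a lower bound on the maximum degree. No induction on $n$ or $k$ is needed, and no stability theorem is quoted.

Several ingredients are borrowed. The pairing of layers is that of Katona \cite{Kat64} and Frankl \cite{Fra17}, and the two short counts for odd $s$ in Section~\ref{sec:main} follow \cite{LW}. Splitting an intersecting family at a point is standard. It is used in \cite{BW,WLFLY} to deduce uniform stability theorems from cross-intersecting inequalities, and we use it in the opposite direction. Section~\ref{sec:uniform} owes most to Kupavskii and Zakharov \cite{KZ}, who combined the Kruskal--Katona theorem with regular bipartite graphs and bounded the change in the maximum degree under one shift. Katona's shadow theorem was applied to the Hilton--Milner problem in \cite{FT}.

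\medskip
\noindent{\bf Organization.} Section~\ref{sec:prelim} states the classical tools. Section~\ref{sec:uniform} proves the Han--Kohayakawa theorem, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. We end with two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Shadows and Katona's inequality}

Let $\partial_i\cC$ be the family of $i$-sets contained in some member of $\cC$. We need one case of Katona's intersecting shadow theorem.

\begin{theorem}[Katona \cite{Kat64}]\label{thm:shadow}
Let $\cC$ be a $t$-intersecting family of $\ell$-sets, where $1\le t\le\ell$, and let $i=\ell-t+1$. Then $|\partial_i\cC|\ge\frac{\ell}{i}|\cC|$.
\end{theorem}

\begin{lemma}[See \cite{Kat64,Fra17}]\label{lem:pair}
If $\cF\subseteq2^{[n]}$ is $s$-union, $n\ge s+2$ and $0\le i\le s/2$, then
\[
|\cF_i|+|\cF_{s+1-i}|\le\binom ni,
\]
and the inequality is strict if $\cF_{s+1-i}\ne\emptyset$.
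\end{lemma}

\begin{proof}
The case $i=0$ is trivial. For $i\ge1$, the complements of the members of $\cF_{s+1-i}$ form an $(n-s)$-intersecting family $\cC$ of sets of size $\ell=n-s-1+i>i$. Since $\partial_i\cC$ is disjoint from $\cF_i$, Theorem~\ref{thm:shadow} gives $|\cF_i|+\frac{\ell}{i}|\cF_{s+1-i}|\le\binom ni$.
\end{proof}

\subsection{Shifts and initial segments}

The \emph{shift} $S_{x,y}$ of \cite{EKR} replaces $y$ by $x$ in each member of a family that contains $y$ but not $x$, unless the resulting set is already a member. It preserves the size of the family and the property of being intersecting. Only the degree of $x$ can increase, and sets avoiding both $x$ and $y$ do not move. Finitely many shifts with $x<y$ make any family \emph{left-shifted}, that is, closed under replacing a point of a member by a smaller point outside that member.

Two families are \emph{cross-intersecting} if each member of one meets each member of the other. In the \emph{lexicographic order} on sets of a given size, $A$ precedes $B$ if the least point of their symmetric difference lies in $A$. Part (i) below is Hilton's form of the Kruskal--Katona theorem; see \cite[p.~266]{FK}. For the equality statement in (ii), see \cite{FG,Mors}.

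\begin{theorem}[Kruskal--Katona \cite{Kru,Kat68}]\label{thm:KK}
{\rm(i)} Let $m>a+b$. Cross-intersecting subfamilies of $\binom{[m]}{a}$ and $\binom{[m]}{b}$ remain cross-intersecting when each is replaced by the lexicographic initial segment of the same size.\\
{\rm(ii)} Let $v\ge\ell>i\ge1$ be integers and let $\cC$ be a family of $\binom v\ell$ sets of size $\ell$. Then $|\partial_i\cC|\ge\binom vi$, with equality only if $\cC=\binom V\ell$ for a $v$-set $V$.
\end{theorem}

\section{A result for uniform intersecting families}\label{sec:uniform}

We prove the Han--Kohayakawa theorem in the following form.

\begin{theorem}\label{thm:uniform}
Let $k\ge3$ and $n>2k$, and let $\cA\subseteq\binom{[n]}{k}$ be intersecting with $|\cA|\ge h(n,k)$. Let $x$ be a point of maximum degree, and suppose that $|\cA(\bar x)|\ge2$. Then one of the following holds.
\begin{itemize}
\item[\rm(a)] $\cA$ is $\cJ_2(n,k)$ with centre $x$.
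\item[\rm(b)] $k=4$, and $\cA$ is $\cG_2(n,4)$ or $\cG_3(n,4)$ with centre $x$.
\item[\rm(c)] $k=3$, and $\cA$ lies in a copy of $\cG_2(n,3)$.
\end{itemize}
\end{theorem}

One lemma is needed. Its inequality is a case of a result of Frankl and Wang \cite{FW}, whose extremal pairs were found in \cite{WFL}. We prove it directly, by the method of \cite{KZ}. Put
\[
g(m,d)=\sum_{j=1}^{d-1}\binom{m-j}{d-1}+\binom{m-d-1}{d-2}+2,
\]
so that $h(n,k)=\binom{n-2}{k-2}+g(n-2,k-1)$ by \eqref{eq:h}.

\begin{lemma}\label{lem:cross}
Let $d\ge3$ and $m>2d$, and let $\cP,\cQ\subseteq\binom{[m]}{d}$ be cross-intersecting with $|\cP|\ge|\cQ|$. Then $|\cQ|\le\binom{m-1}{d-1}$. If $|\cQ|\ge3$, then also $|\cP|+|\cQ|\le g(m,d)$, with equality only if $d=3$ and $|\cQ|\in\{m-2,\binom{m-1}{2}\}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:KK}(i) we may take both families to be initial segments, so $\cQ\subseteq\cP$. Every member of $\cQ$ contains $1$, since otherwise $\cQ$ would contain the disjoint sets $[2,d+1]$ and $\{1\}\cup[d+2,2d]$. This proves the first assertion. Now let $|\cQ|\ge3$.

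Let $p_j$ count the members of $\cP$ whose least point is $j$, and let $q_j$ count the members of $\cQ$ whose least missing point is $j$. We claim that
\begin{equation}\label{eq:block}
p_j+q_j\le\binom{m-j}{d-1}\qquad(1\le j\le d-1).
\end{equation}
For $j=1$ this holds because $q_1=0$. For $j\ge2$, join disjoint sets between $X=\binom{[j+1,m]}{d-j+1}$ and $Y=\binom{[j+1,m]}{d-1}$. This bipartite graph is biregular. As $m>2d$, it is connected and $|X|\le|Y|$. Counting edges shows that any $q$ vertices of $X$ have at least $q$ neighbours, and more than $q$ unless $q\in\{0,|X|\}$. After deleting $[j]$, the sets counted by $q_j$ and $p_j$ become vertices of $X$ and $Y$ with no edge between them. Hence \eqref{eq:block} holds, with equality only if $q_j\in\{0,|X|\}$.

Put $u=m-d-1\ge d$. The remaining members of $\cQ$ are the sets $[d-1]\cup\{v\}$ for $r$ values of $v$, where $3\le r\le u+2$. The remaining members of $\cP$ lie in the $(u+2)$-set $[d,m]$ and contain all these values. If $r\le d$, the number of remaining members of the two families is at most
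\[
d+\binom{u-1}{d-3}=\binom{u}{d-2}+d-\binom{u-1}{d-2}\le\binom{u}{d-2}+1.
\]
If $r>d$, this number is $r\le u+2\le\binom{u}{d-2}+2$, with equality throughout only if $d=3$ and $r=m-2$. Adding \eqref{eq:block} over $j$ gives the bound. In case of equality, $d=3$ and $|\cQ|=m-2+q_2$ with $q_2\in\{0,\binom{m-2}{2}\}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:uniform}]
If $\cA(\bar x)=\{D_1,D_2\}$, then every member of $\cA(x)$ meets both $D_1$ and $D_2$, so
\[
|\cA|\le2+\binom{n-1}{k-1}-2\binom{n-k-1}{k-1}+\binom{n-1-|D_1\cup D_2|}{k-1}\le h(n,k).
\]
Since $n-k-2\ge k-1$, equality forces $|D_1\cup D_2|=k+1$, and (a) follows. From now on we assume $|\cA(\bar x)|\ge3$.

\medskip
\noindent{\bf Case 1.} $k\ge4$. Write $h=h(n,k)$ and $c=\binom{n-2}{k-2}$. Call an intersecting subfamily of $\binom{[n]}{k}$ \emph{large} if it has at least $h$ members, and call a point \emph{heavy} if its degree exceeds $c+n-k$. We shall apply Lemma~\ref{lem:cross} with $(m,d)=(n-2,k-1)$, for which $g(m,d)=h-c$.

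\begin{claim}\label{cl:structure}
If $y$ is heavy in a large family $\cB$ and $|\cB(\bar y)|\ge3$, then $k=4$ and $\cB$ is $\cG_2(n,4)$ or $\cG_3(n,4)$ with centre $y$.
\end{claim}

Put $a=|\cB(\bar y)|$ and $b=|\cB(y)|-c>n-k$, so that $a+b\ge h-c$. Replace the cross-intersecting families $\cB(y)$ and $\cB(\bar y)$ by initial segments on $[n]\setminus\{y\}$, and let $z$ be the least point of this ground set. The first segment consists of all $c$ sets of size $k-1$ through $z$, and $b$ sets avoiding $z$. Hence all $a$ sets of the second segment contain $z$. Deleting $z$ from them, we obtain cross-intersecting $(k-1)$-uniform families of sizes $a$ and $b$ on $n-2$ points.

Equality must hold in Lemma~\ref{lem:cross}. Thus $k=4$, $|\cB|=h$, $a+b=2\binom{n-3}{2}$, and $\min\{a,b\}$ is $n-4$ or $\binom{n-3}{2}$. As $b>n-4$, the minimum equals $a$ in either case. So $a=\binom{n-1-i}{n-5}$ with $i\in\{2,3\}$, which is the number of members of $\cG_i(n,4)$ avoiding its centre. Since $|\cB|=|\cG_i(n,4)|$, it follows that $|\cB(y)|=\binom{n-1}{3}-\binom{n-1-i}{3}$.

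Let $\cC$ consist of the complements in $[n]\setminus\{y\}$ of the members of $\cB(\bar y)$. These sets have size $n-5>3$, and $\partial_3\cC$ is disjoint from $\cB(y)$, so $|\partial_3\cC|\le\binom{n-1-i}{3}$. By Theorem~\ref{thm:KK}(ii), $\cB(\bar y)$ consists of all $4$-subsets of $[n]\setminus\{y\}$ containing some $i$-set $E$. Then $\cB(y)$ consists of the triples meeting $E$, which proves the claim.

\begin{claim}\label{cl:pair}
If $\cB$ is large and $|\cB(\bar y\bar z)|\le n-k$, then $y$ or $z$ is heavy.
\end{claim}

The families $\cB(y\bar z)$ and $\cB(\bar yz)$ are cross-intersecting, so by Lemma~\ref{lem:cross} and symmetry we may assume $|\cB(\bar yz)|\le\binom{n-3}{k-2}$. By \eqref{eq:h},
\[
|\cB(y)|\ge h-\binom{n-3}{k-2}-(n-k)\ge c+\binom{n-k}{k-2}+\binom{n-k-2}{k-3}-(n-k-2).
\]
As $k\ge4$ and $n>2k$, we have $\binom{n-k}{k-2}>n-k$ and $\binom{n-k-2}{k-3}\ge n-k-2$. So $y$ is heavy.

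\begin{claim}\label{cl:heavy}
Every large family $\cB$ has a heavy point.
\end{claim}

Suppose first that $\cB$ is left-shifted, and let $\cR=\cB(\bar1\bar2)$. Any two members of $\cR$ share at least three points, for otherwise replacing the common points in one of them by points of $\{1,2\}$ would give two disjoint members of $\cB$. Also, the $k$-sets in $\cR$ meet the $(k-2)$-sets in $\cB(12)$. So $\cR\cup\cB(12)$ is $(2k-3)$-union on the $n-2\ge2k-1$ points of $[3,n]$.

If some set $R$ belongs to $\cR$, then $|\cR|+|\cB(12)|<c$ by Lemma~\ref{lem:pair}. Moreover, both $\cB(1\bar2)$ and $\cB(\bar12)$ contain $\binom{R}{k-1}$, so their sizes add up to at most $h-c$ by Lemma~\ref{lem:cross}. This contradicts $|\cB|\ge h$. Hence $\cR=\emptyset$, and Claim~\ref{cl:pair} gives a heavy point.

It remains to show that $\cB$ has a heavy point whenever $\cB'=S_{y,z}(\cB)$ has one. Only the degree of $y$ can increase, so we may assume that $y$ is the only heavy point of $\cB'$. Then $\cB'$ is not $\cG_2(n,4)$ with centre $y$, in which two other points have the same degree as the centre. By Claim~\ref{cl:structure}, either $|\cB'(\bar y)|\le2$, or $k=4$ and $|\cB'(\bar y)|=n-4$. As $\cB(\bar y\bar z)\subseteq\cB'(\bar y)$, Claim~\ref{cl:pair} applies to $\cB$. This proves Claim~\ref{cl:heavy}.

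\smallskip
The point $x$ has maximum degree in $\cA$, so it is heavy by Claim~\ref{cl:heavy}. Now Claim~\ref{cl:structure} gives (b).

\medskip
\noindent{\bf Case 2.} $k=3$. Here $|\cA|\ge2n-2\ge12$, and every point is avoided by at least three members. Choose a pair $\{y,z\}$ lying in the largest possible number $j$ of members. If $j=1$, the members through any point meet a member avoiding it in distinct points. Then all degrees are at most $3$, and $|\cA|\le1+3\cdot2$. So $j\ge2$.

Let $\cP=\cA(y\bar z)$, $\cQ=\cA(\bar yz)$ and $\cR=\cA(\bar y\bar z)$, where we may assume $|\cP|\ge|\cQ|$. Then $\cP$ and $\cQ$ are cross-intersecting graphs of maximum degree at most $j$. Every member of $\cR$ contains the $j$ points that complete $\{y,z\}$ to a member of $\cA$. Using the maximality of $j$ when $j=2$, we get
\begin{equation}\label{eq:R}
\cR\ne\emptyset\quad\Longrightarrow\quad j\le3\ \text{ and }\ j+|\cR|\le4.
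\end{equation}
In any case $j+|\cR|\le n-2$, so $|\cP|+|\cQ|\ge n\ge7$ and $|\cP|\ge4$.

Suppose that $|\cQ|\le2$. Since $|\cQ|+|\cR|=|\cA(\bar y)|\ge3$, we have $\cR\ne\emptyset$. Then \eqref{eq:R} gives $j\le3$, $|\cQ|\ge1$ and $|\cP|+|\cQ|\ge8$. But in a graph of maximum degree at most $3$, at most six edges meet a given pair, and at most four meet both of two given pairs. Thus $|\cP|+|\cQ|\le7$, a contradiction.

So $|\cQ|\ge3$. Two disjoint edges in $\cQ$ would force $\cP$ to be a $4$-cycle, and then $|\cQ|\le2$. A triangle in $\cQ$ would force $|\cP|\le3$. Hence $\cQ$ is a star, and its centre $w$ lies in every edge of $\cP$. It follows that $j\ge|\cP|\ge4$, so $\cR=\emptyset$ by \eqref{eq:R}. Every member of $\cA$ now contains two of $y,z,w$, which is (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $d=\lfloor s/2\rfloor$. Put $N=n+1$ if $s$ is even and $N=n$ if $s$ is odd. Then $N>2(d+1)$, and for both parities the asserted bound is
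\[
M=\sum_{i=0}^{s-d-1}\binom ni+h(N,d+1).
\]
Each of the listed extremal families has $M$ members. So it suffices to assume $|\cF|\ge M$ and show that $\cF$ is a copy of one of them. Closing $\cF$ under taking subsets preserves the hypotheses, and a closure with exactly $M$ members must equal $\cF$. We may therefore assume that $\cF$ is \emph{hereditary}, that is, closed under taking subsets. Define
\[
\cA=\begin{cases}
\cF_{d+1}\cup\{F\cup\{n+1\}:F\in\cF_d\}&\text{if }s=2d,\\
\cF_{d+1}&\text{if }s=2d+1.
\end{cases}
\]
Since $\cF$ is $s$-union, $\cA\subseteq\binom{[N]}{d+1}$ is intersecting. Summing Lemma~\ref{lem:pair} over $0\le i\le s-d-1$ accounts for all the other layers, and gives
\begin{equation}\label{eq:sum}
M\le|\cF|\le\sum_{i=0}^{s-d-1}\binom ni+|\cA|.
\end{equation}
In particular, $|\cA|\ge h(N,d+1)$.

\medskip
\noindent{\bf Step 1.} \emph{There is a point $x$ of maximum degree in $\cA$ with $|\cA(\bar x)|\ge2$. For even $s$ we may take $x=n+1$.}

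Let $s=2d$ and $x=n+1$, so that $\cA(\bar x)=\cF_{d+1}$. For $y\in[n]$, replacing $y$ by $x$ wherever it occurs maps $\cA(\bar x)$ injectively into $\cA(\bar y)$, because $\cF$ is hereditary. So $x$ has maximum degree. If $|\cF_{d+1}|\le1$, then all higher layers are empty, and $\cF$ lies in a copy of $\cK(n,s)$ or $\cH(n,s)$, contrary to the hypothesis.

Let $s=2d+1$, let $x$ have maximum degree, and suppose that $|\cA(\bar x)|\le1$. Since $\cF$ lies in no copy of $\cK(n,s)$ or $\cH(n,s)$, we have $\cF_{d+2}\ne\emptyset$. Heredity then forces $\cA(\bar x)=\{D\}$ and $\cF_{d+2}=\{D\cup\{x\}\}$ for some $D$. All members of $\cA$ meet $D$, and all members of $\cF_d$ meet $D\cup\{x\}$. Thus
\[
|\cA|\le\binom{n-1}{d}-\binom{n-d-2}{d}+1,\qquad
|\cF_d|+|\cF_{d+2}|\le\binom nd-\binom{n-d-2}{d}+1.
\]
With Lemma~\ref{lem:pair} for $i<d$, this gives $|\cF|\le M-\binom{n-d-3}{d}<M$, a contradiction.

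\medskip
\noindent{\bf Step 2.} \emph{Alternative {\rm(c)} of Theorem~\ref{thm:uniform} does not hold for $\cA$.}

Suppose that $d=2$ and that every member of $\cA$ has at least two points in a triple $T$. Then a $4$-set all of whose triples belong to $\cA$ must contain $T$.

If $s=4$, this applies to $F\cup\{n+1\}$ for each $F\in\cF_3$. As $|\cF_3|\ge2$, we get $n+1\in T$, say $T=\{1,2,n+1\}$. Every pair in $\cF$ then meets $[2]$, and every triple in $\cF$ contains $[2]$. By heredity $\cF$ has no larger set. So $\cF\subseteq\cH^*(n,4)$, which is excluded.

If $s=5$, then $\cF_4=\{T\cup\{v\}:v\in V\}$ for some $V\subseteq[n]\setminus T$, and hence $\cF_5=\emptyset$. Also $V\ne\emptyset$, as $\cF$ lies in no copy of $\cT(n,5)$. A pair in $\cF$ that avoids $T$ must contain $V$. There are at most $n-4$, $1$ or $0$ such pairs according as $|V|=1$, $|V|=2$ or $|V|\ge3$. Since $3n-6$ pairs meet $T$, in each case $|\cF_2|+|\cF_4|\le(3n-6)+(n-3)$. Together with $|\cF_3|\le3n-8$, this gives the contradiction
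\[
|\cF|\le1+n+(4n-9)+(3n-8)=M-\binom{n-5}{2}<M.
\]

\noindent{\bf Step 3.} \emph{Identifying $\cF$.}

By Theorem~\ref{thm:uniform}, $\cA$ is $\cJ_2(N,d+1)$, or $d=3$ and $\cA$ is $\cG_2(N,4)$ or $\cG_3(N,4)$, in each case with centre $x$. So $|\cA|=h(N,d+1)$, and equality holds throughout \eqref{eq:sum}. By Lemma~\ref{lem:pair}, the layers of $\cF$ below $s-d$ are complete and those above $d+1$ are empty. Therefore
\[
\cF=\begin{cases}
\binom{[n]}{\le d-1}\cup\cA(x)\cup\cA(\bar x)&\text{if }s=2d,\\[1mm]
\binom{[n]}{\le d}\cup\cA&\text{if }s=2d+1.
\end{cases}
\]
The family $\cJ_2(N,d+1)$ gives a copy of $\cW(n,s)$. The family $\cG_2(N,4)$ gives $\cW^{**}(n,6)$ or $\cW^*(n,7)$, and $\cG_3(N,4)$ gives $\cW^*(n,6)$ or $\cW^{**}(n,7)$. \qed

\section{Concluding remarks}

Shifting enters the proof only in Claim~\ref{cl:heavy}, which is a statement about degrees alone.

\begin{problem}
Let $k\ge4$ and $n>2k$. Is there a direct counting argument showing that an intersecting subfamily of $\binom{[n]}{k}$ with at least $h(n,k)$ members has a point of degree greater than $\binom{n-2}{k-2}+n-k$?
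\end{problem}

Wu, Li, Feng, Liu and Yu \cite{Diam} proved an analogue of Theorem~\ref{thm:main} in which symmetric differences, rather than unions, have size at most $s$. That condition is not preserved by closing a family under taking subsets, so Section~\ref{sec:main} does not apply as it stands.

\begin{problem}
Can the diameter version also be reduced to Theorem~\ref{thm:uniform} by one argument for both parities?
\end{problem}

\end{document}
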